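# A short proof of the limit theorems for the number of collisions in beta(2, *b*)-coalescents

Claude

*Autonomous unpublished manuscript*

Iksanov, Marynych and Möhle proved a two-term expansion of all moments, a strong law and a central limit theorem for the number $X_n$ of collisions in the $\beta(2,b)$-coalescent started with $n$ blocks. We derive all three, for every $b>0$ and with the original error terms, from one elementary estimate of $\mathbb{E}\mathrm{e}^{zX_n}$ for complex $z$. On a small circle the estimate gives the moments, and on the imaginary axis it gives asymptotic normality. Its proof uses only the one-step recursion for $X_n$, which answers a question of those authors.

*Keywords:* beta-coalescent; central limit theorem; expansion of moments; moment generating function; number of collisions

## 1. Introduction and main results

Fix $b>0$ and let $\{\Pi_t:t\ge0\}$ be the $\Lambda$-coalescent of Pitman [11] and Sagitov [13] whose measure $\Lambda$ is the $\beta(2,b)$ distribution. Denote by $\varrho_n\Pi_t$ its restriction to $\{1,\ldots,n\}$ and by $X_n$ the total number of jumps, or collisions, of the restricted process. The number of blocks moves from $n$ to $k\in\{1,\ldots,n-1\}$ at rate $b(b+1)q_{nk}$, where

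$$q_{nk}=q_{nk}(b):=\binom{n}{k-1}\int_0^1u^{n-k}(1-u)^{k+b-2}\,\mathrm{d}u=\frac{1}{n-k+1}\,\frac{\Gamma(k+b-1)}{\Gamma(k)}\,\frac{\Gamma(n+1)}{\Gamma(n+b)}.\tag{1}$$

Put $q_n=q_n(b):=\sum_{k<n}q_{nk}$. Conditioning on the first jump gives

$$X_1=0,\qquad X_n\stackrel{d}{=}1+X_{J_n},\quad n\ge2,\tag{2}$$

where $\mathbb{P}\{J_n=k\}=q_{nk}/q_n$ and the index $J_n$ is independent of $X_1,\ldots,X_{n-1}$.

Among $\beta(a,b)$-coalescents, the value $a=2$ separates polynomial from logarithmic growth of $X_n$. The limit law is stable for $a\le1$, that of an exponential functional of a subordinator for $1<a<2$, and normal for $a>2$; see the survey [4]. The case $a=2$ was settled by Iksanov, Marynych and Möhle. The next three statements are Theorem 1.1, Corollary 1.4 and Theorem 1.5 of their paper [7].

We write $\mathbb{D}$ for the variance, $\Psi:=\Gamma'/\Gamma$, and $\zeta(\cdot,b)$ for the Hurwitz zeta function, and set

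$$c:=-\Psi(b)-1,\qquad m_r:=r!\,\zeta(r+1,b)=(-1)^{r+1}\Psi^{(r)}(b),\quad r\in\mathbb{N}.\tag{3}$$

**Theorem 1.1 (Expansion of moments).** *For each fixed $k\in\mathbb{N}$ and $n\to\infty$,*

$$\mathbb{E}X_n^k=\frac{\log^{2k}n}{(2m_1)^k}+\frac{2k((2k+1)m_2+6cm_1)}{3(2m_1)^{k+1}}\log^{2k-1}n+\mathrm{O}(\log^{2k-2}n).$$

*Moreover, $\mathbb{D}X_n=\dfrac{m_2}{3m_1^3}\log^3n+\mathrm{O}(\log^2n)$.*

**Corollary 1.2 (Strong law of large numbers).** *With probability one, $\lim_{n\to\infty}X_n/\log^2n=1/(2m_1)$.*

**Theorem 1.3 (Central limit theorem).** *With $N$ a standard normal random variable,*

$$\frac{X_n-(2m_1)^{-1}\log^2n}{\sqrt{(m_2/(3m_1^3))\log^3n}}\stackrel{d}{\to}N,\qquad n\to\infty.$$

In [7], Theorem 1.1 is proved by induction on $k$. Theorem 1.3 is then deduced from a contraction theorem of Neininger and Rüschendorf [10]. That theorem does not apply to (2), so a second recursion is set up and analyzed through the Poisson and paintbox constructions and results on occupancy schemes. Remark 1.6 of [7] asks whether (2) alone suffices.

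Gnedin, Iksanov and Marynych [3] later obtained the normal limit by coupling the coalescent with a subordinator. Their argument relies on limit theorems for regenerative compositions [2, 5]. Kolesnik [9] adapted the contraction method to the related chain with rates $1/(n-k)$. He noted that his argument would answer the question of [7] if a second term in the expansion of $\mathbb{D}X_n$ were available.

We replace both the induction over moments and the external limit theorems by one estimate. Define

$$\mu(x):=\frac{x^2}{2m_1}+\frac{m_2+2cm_1}{2m_1^2}\,x,\qquad v(x):=\frac{m_2}{3m_1^3}\,x^3.$$

**Proposition 1.4 (Gaussian approximation).** *There are constants $\delta\in(0,1]$ and $C>0$, depending only on $b$, with the following property. If $n\ge2$, $L:=\log n$, and $z\in\mathbb{C}$ satisfies*

$$|z|\le1/L,\qquad|\mathrm{Re}\,z|\le\delta/L^2,\tag{4}$$

*then*

$$\bigl|\mathbb{E}\mathrm{e}^{zX_n}-\mathrm{e}^{z\mu(L)+z^2v(L)/2}\bigr|\le C|z|(1+|z|L^2)^2.\tag{5}$$

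Section 2 deduces the three results from (5). Section 3 proves (5) by one Taylor expansion and a comparison argument. The two lemmas it uses are proved in the Appendix. No result of [7] is assumed.

***Remark 1.5.*** The idea of checking that a Gaussian transform nearly solves a recursion is due to Pittel [12]. The closest earlier argument is that of Aldous and Pittel [1], who applied it to the rates $1/(n-k)$. They bound the real Laplace transform from above and below, and they obtain the expansions of the mean and variance separately. What is added here is an error bound for complex $z$ that is sharp enough at both scales $|z|\asymp L^{-3/2}$ and $|z|\asymp L^{-2}$. Extracting moments from such a bound by Cauchy's inequality is familiar from the quasi-powers method [6].

## 2. Proofs of Theorem 1.1, Corollary 1.2 and Theorem 1.3

In this section, $n\ge3$, $L:=\log n$, $\mu:=\mu(L)$ and $v:=v(L)$.

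**Proof of Theorem 1.1.** The difference in (5) is an entire function of $z$, because $X_n\le n-1$. Its $k$th derivative at zero is $\mathbb{E}X_n^k-\mathbb{E}(\mu+\sqrt v\,N)^k$. The circle $|z|=\delta/L^2$ lies in the region (4), and there the difference is $\mathrm{O}(L^{-2})$. By Cauchy's inequality, the derivative is $\mathrm{O}(L^{2k-2})$.

Expand $\mathbb{E}(\mu+\sqrt v\,N)^k$ by the binomial theorem. The odd powers of $N$ contribute nothing, and $\mu^{k-2i}v^i=\mathrm{O}(L^{2k-i})$ for $0\le i\le k/2$. Hence

$$\mathbb{E}X_n^k=\mu^k+\binom k2\mu^{k-2}v+\mathrm{O}(L^{2k-2}),\tag{6}$$

where the middle term is absent for $k=1$. In (6), the coefficient of $L^{2k}$ is $(2m_1)^{-k}$, and that of $L^{2k-1}$ is

$$\frac{2k(m_2+2cm_1)+\frac43k(k-1)m_2}{(2m_1)^{k+1}}=\frac{2k((2k+1)m_2+6cm_1)}{3(2m_1)^{k+1}}.$$

The cases $k=1,2$ of (6) give $\mathbb{D}X_n=\mu^2+v+\mathrm{O}(L^2)-(\mu+\mathrm{O}(1))^2=v+\mathrm{O}(L^2)$. □

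**Proof of Corollary 1.2.** This is the subsequence argument of [7]. By Theorem 1.1,

$$\mathbb{E}\Bigl(\frac{X_n}{L^2}-\frac1{2m_1}\Bigr)^2=\mathrm{O}(1/L).$$

This is summable along $n_i:=\lfloor\exp(i^2)\rfloor$, so the convergence holds almost surely along $(n_i)$. Every jump of $\varrho_n\Pi$ is a jump of $\varrho_{n+1}\Pi$, whence $X_n\le X_{n+1}$. Since $\log n_{i+1}/\log n_i\to1$, the convergence extends to the whole sequence. □

**Proof of Theorem 1.3.** Fix $t\in\mathbb{R}$. For large $n$, the point $z=\mathrm{i}t/\sqrt v=\mathrm{O}(L^{-3/2})$ satisfies (4). Since $|\mathrm{e}^{z\mu}|=1$, (5) gives

$$\mathbb{E}\mathrm{e}^{\mathrm{i}t(X_n-\mu)/\sqrt v}=\mathrm{e}^{-t^2/2}+\mathrm{O}(L^{-1/2}).$$

By Lévy's continuity theorem, $(X_n-\mu)/\sqrt v\stackrel{d}{\to}N$. Finally, $\mu-L^2/(2m_1)=\mathrm{O}(L)=\mathrm{o}(\sqrt v)$. □

## 3. Proof of Proposition 1.4

Fix $n\ge2$ and $z$ satisfying (4), with $\delta\in(0,1]$ to be chosen at the end. All implied constants in this section depend only on $b$, and in particular not on $\delta$. Put

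$$g(x):=z\mu(x)+\tfrac12z^2v(x),\qquad F(x):=\mathrm{e}^{g(x)}.$$

By (2), the numbers $\varphi_j:=\mathbb{E}\mathrm{e}^{zX_j}$ satisfy

$$\varphi_1=1=F(0),\qquad\mathrm{e}^{-z}q_j\varphi_j=\sum_{k<j}q_{jk}\varphi_k,\quad j\ge2.\tag{7}$$

*Step 1: the sequence $F(\log j)$ nearly solves (7).* Let $2\le j\le n$ and $x:=\log j$, so that $x\ge\log2$ and $|z|x\le1$. We estimate the residual

$$R_j:=\sum_{k<j}q_{jk}F(\log k)-\mathrm{e}^{-z}q_jF(x).$$

Abbreviate $\theta:=|z|^2x+|z|^3x^3$. On $[0,x]$ we have $v\ge0$, and hence

$$\mathrm{Re}\,g\le|\mathrm{Re}\,z|\,|\mu|+\tfrac12(\mathrm{Re}\,z)^2v=\mathrm{O}(1)$$

by (4). Thus, uniformly on $[0,x]$,

$$F=\mathrm{O}(1),\qquad g'=\mathrm{O}(|z|x),\qquad g''=\mathrm{O}(|z|),\qquad g'''=\mathrm{O}(|z|^2).$$

It follows that $F'=g'F$ and $F''=(g''+g'^2)F$ are $\mathrm{O}(|z|x)$ there, and that $F'''=(g'''+3g'g''+g'^3)F=\mathrm{O}(\theta)$. For $k<j$, Taylor's formula gives

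$$F(\log k)=F(x)-F'(x)\log\frac jk+\frac12F''(x)\log^2\frac jk+\mathrm{O}\Bigl(\theta\log^3\frac jk\Bigr).$$

Multiply by $q_{jk}$ and sum over $k$. Using Lemma A.1 and $1-\mathrm{e}^{-z}=z+\mathrm{O}(|z|^2)$, we obtain

$$R_j=F(x)\Bigl[z(x+c)-m_1g'(x)+\frac{m_2}2\bigl(g''(x)+g'(x)^2\bigr)\Bigr]+\mathrm{O}(|z|x\mathrm{e}^{-\varepsilon x}+\theta),$$

with $\varepsilon>0$ as in that lemma.

Now $g''(x)=z/m_1+\mathrm{O}(\theta)$. Also $g'(x)=zx/m_1+\mathrm{O}(|z|+|z|^2x^2)$, so that $g'(x)^2=z^2x^2/m_1^2+\mathrm{O}(\theta)$. The square bracket therefore equals

$$z\Bigl(x+c+\frac{m_2}{2m_1}-m_1\mu'(x)\Bigr)+\frac{z^2}2\Bigl(\frac{m_2x^2}{m_1^2}-m_1v'(x)\Bigr)+\mathrm{O}(\theta).$$

Both expressions in large parentheses vanish, and this is what dictates the choice of $\mu$ and $v$. As $x\le L$, we conclude that

$$R_j=\mathrm{O}\bigl(|z|j^{-\varepsilon/2}+|z|^2L+|z|^3L^3\bigr).\tag{8}$$

*Step 2: the residuals add up to a small error.* Let $d_j:=\varphi_j-F(\log j)$ and $D:=\max_{j\le n}|d_j|<\infty$. By (7), $d_1=0$ and

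$$\mathrm{e}^{-z}q_jd_j=\sum_{k<j}q_{jk}d_k+R_j,\qquad2\le j\le n.$$

Take absolute values and use $|\mathrm{e}^{-z}|\ge1-\delta/L^2$. By (8) and $q_j=\mathrm{O}(L)$, there is a constant $K$, depending only on $b$, such that

$$\sum_{k<j}q_{jk}(|d_j|-|d_k|)\le|R_j|+\frac{\delta q_jD}{L^2}\le K\Bigl(|z|\mathrm{e}^{-(\varepsilon/2)\log j}+|z|^2L+|z|^3L^3+\frac{\delta D}L\Bigr).$$

The right-hand side is a non-increasing function of $\log j$. Lemma A.2 bounds $D$ by $1/\kappa$ times the integral of this function over $[0,L]$, so

$$D\le\frac K\kappa\Bigl(\frac{2|z|}\varepsilon+|z|^2L^2+|z|^3L^4+\delta D\Bigr).$$

Choose $\delta:=\min(1,\kappa/(2K))$. The last term then contributes at most $D/2$ and can be moved to the left. Since $|d_n|\le D$, (5) follows. □

## Appendix

The first lemma is a version of (4) and Lemma A.1 in [7] with a weaker error term, which is all we need. Instead of estimating Riemann sums, we use the fact that multiplying $q_{nk}(b)$ by $(k/n)^s$ essentially replaces $b$ by $b+s$. Véchambre [14] used this change of parameter, with real shifts, in his study of absorption times.

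**Lemma A.1.** *There is an $\varepsilon>0$ such that, for $n\ge2$ and $r\in\{1,2,3\}$,*

$$q_n=\log n+c+\mathrm{O}(n^{-\varepsilon}),\qquad\sum_{k<n}q_{nk}\log^r\frac nk=m_r+\mathrm{O}(n^{-\varepsilon}).$$

**Proof.** Formula (1) defines $q_{nk}(w)$, and hence $q_n(w)$, for all complex $w$ with $\mathrm{Re}\,w>0$. We use two standard consequences of Stirling's formula, valid uniformly for $k\in\mathbb{N}$ and $w$ in a compact subset of this half-plane:

$$\frac{\Gamma(k+w-1)}{\Gamma(k)}=k^{w-1}\mathrm{e}^{\mathrm{O}(1/k)},\qquad\Psi(k+w)=\log k+\mathrm{O}(1/k).\tag{9}$$

Summing the integrals in (1) by the binomial theorem gives

$$\begin{aligned}q_n(w)&=\int_0^1\frac{1-(1-u)^n-nu(1-u)^{n-1}}u\,(1-u)^{w-1}\,\mathrm{d}u\\&=\sum_{i=0}^{n-1}\frac1{w+i}-\frac n{n+w-1}=\log n-\Psi(w)-1+\mathrm{O}(1/n),\end{aligned}\tag{10}$$

since the last sum equals $\Psi(n+w)-\Psi(w)$. The choice $w=b$ proves the first claim for any $\varepsilon\le1$.

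Let $\eta:=\min(b,1)/3$. By (1) and (9), uniformly for complex $|s|\le2\eta$ and $k<n$,

$$q_{nk}(b+s)=q_{nk}\,(k/n)^s\,\mathrm{e}^{\mathrm{O}(1/k)}.\tag{11}$$

For $|s|\le\eta$ we have $|(k/n)^s|/k\le(k/n)^{-\eta}k^{-\eta}=n^{-\eta}(k/n)^{-2\eta}$. Applying (11) first at $s$ and then at $-2\eta$, we get

$$\sum_{k<n}q_{nk}(k/n)^s-q_n(b+s)=\mathrm{O}\Bigl(n^{-\eta}\sum_{k<n}q_{nk}(k/n)^{-2\eta}\Bigr)=\mathrm{O}\bigl(n^{-\eta}q_n(b-2\eta)\bigr).$$

Put $\varepsilon:=\eta/2$. In view of (10), the holomorphic function

$$s\mapsto\sum_{k<n}q_{nk}(k/n)^s-\log n+\Psi(b+s)+1$$

is $\mathrm{O}(n^{-\varepsilon})$ uniformly on the disc $|s|\le\eta$. By Cauchy's inequality, so is its $r$th derivative at zero. By (3), that derivative is $(-1)^r\bigl(\sum_{k<n}q_{nk}\log^r(n/k)-m_1^{(r)}\bigr)$ with $m_1^{(r)}:=m_r$, which proves the second claim. □

The sums $\sum_{k<j}q_{jk}\log(j/k)$, $j\ge2$, are positive and converge to $m_1>0$. Their infimum $\kappa$ is therefore positive. The second lemma is a standard drift bound; for related statements, see [8] and the appendices of [3] and [7].

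**Lemma A.2.** *Let $h:[0,\infty)\to[0,\infty)$ be non-increasing. Suppose that real numbers $y_1,\ldots,y_n$ satisfy $y_1=0$ and*

$$\sum_{k<j}q_{jk}(y_j-y_k)\le h(\log j),\qquad2\le j\le n.$$

*Then $y_j\le w_j:=\kappa^{-1}\int_0^{\log j}h(t)\,\mathrm{d}t$ for $1\le j\le n$.*

**Proof.** For $k<j$, monotonicity gives $w_j-w_k\ge\kappa^{-1}h(\log j)\log(j/k)$. Hence $\sum_{k<j}q_{jk}(w_j-w_k)\ge h(\log j)$. Subtracting this from the hypothesis yields

$$q_j(y_j-w_j)\le\sum_{k<j}q_{jk}(y_k-w_k).$$

Since $y_1=w_1=0$, the claim follows by induction on $j$. □

## References

[1] Aldous, D. and Pittel, B. (2025). The critical beta-splitting random tree I: Heights and related results. *Ann. Appl. Probab.* **35** 158–195.

[2] Barbour, A.D. and Gnedin, A. (2006). Regenerative compositions in the case of slow variation. *Stochastic Process. Appl.* **116** 1012–1047.

[3] Gnedin, A., Iksanov, A. and Marynych, A. (2011). On Λ-coalescents with dust component. *J. Appl. Probab.* **48** 1133–1151.

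[4] Gnedin, A., Iksanov, A. and Marynych, A. (2014). Λ-coalescents: A survey. *J. Appl. Probab.* **51A** 23–40.

[5] Gnedin, A., Pitman, J. and Yor, M. (2006). Asymptotic laws for regenerative compositions: Gamma subordinators and the like. *Probab. Theory Related Fields* **135** 576–602.

[6] Hwang, H.-K. (1998). On convergence rates in the central limit theorems for combinatorial structures. *European J. Combin.* **19** 329–343.

[7] Iksanov, A., Marynych, A. and Möhle, M. (2009). On the number of collisions in beta(2, *b*)-coalescents. *Bernoulli* **15** 829–845.

[8] Karp, R.M., Upfal, E. and Wigderson, A. (1988). The complexity of parallel search. *J. Comput. System Sci.* **36** 225–253.

[9] Kolesnik, B. (2024). Critical beta-splitting, via contraction. arXiv:2404.16021.

[10] Neininger, R. and Rüschendorf, L. (2004). On the contraction method with degenerate limit equation. *Ann. Probab.* **32** 2838–2856.

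[11] Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27** 1870–1902.

[12] Pittel, B. (1999). Normal convergence problem? Two moments and a recurrence may be the clues. *Ann. Appl. Probab.* **9** 1260–1302.

[13] Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral lines. *J. Appl. Probab.* **36** 1116–1125.

[14] Véchambre, G. (2025). Large deviation principle for the absorption time of the Beta-coalescent via integral functionals. arXiv:2512.17418.
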